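# Soft density modes of fermionic polar molecules in multi-layer configurations: exact bounds including all correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density-wave and ripplon response of a periodic stack of $N_l$ quasi-two-dimensional layers of fermionic polar molecules, with no approximation for exchange or correlations. Reflection positivity turns the time-dependent Hartree-Fock (TDHF) formula for the dependence on transverse momentum into an exact matrix inequality. At every coupling, density and temperature, and for any number of subbands, the largest response belongs to an in-phase mode of even parity or to a staggered mode of odd parity. Combining this inequality with a sum rule, we find an explicit region in which the exact in-phase density response is at least of order $N_l^2$. For thin, dilute layers at zero temperature the region is $r_d>1.22\sqrt n\,d+0.40/N_l$, with explicit density corrections. In an infinite stack the response is exponentially large in $1/k_Fd$. Correlations move the single-layer threshold by a factor of about 18, but we show that they can raise the threshold of a thick, dilute stack by at most a factor of 2.44. The bounds concern mode softening and do not establish crystalline order.

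## I. Introduction

Polar molecules in a one-dimensional optical lattice form a stack of layers coupled only by the dipolar force [1]. For dipoles normal to the layers, this force favors density modulations that lie on top of each other. Two measures of its strength are

$$r_d=\frac{mD^2\sqrt n}{\hbar^2},\qquad \lambda=\frac{mD^2}{\hbar^2d}=\frac{r_d}{\sqrt n\,d},\tag{1}$$

where $m$ and $D$ are the molecular mass and dipole moment, $n$ is the density per layer and $d$ is the layer spacing.

Babadi and Demler [2] located the soft modes of this system within TDHF. For one thin layer they obtained a density-wave instability at $r_d\approx0.39$ (see also Ref. [3]). In a stack they found that the density wave is softest at transverse momentum $k_z=0$, and that the out-of-plane "ripplon" is softest at $k_z=\pi/d$. They also found that inter-layer attraction can lower the threshold strongly. Zinner and Bruun [4] obtained in-phase order, with a threshold proportional to $1/N_l$ at low density, in the random phase approximation (RPA). Block, Zinner and Bruun [5] treated up to three layers of tilted dipoles in a conserving Hartree-Fock scheme.

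Correlations change the single-layer picture greatly. The Singwi-Tosi-Land-Sjölander (STLS) scheme raises the threshold about fourfold [6]. Quantum Monte Carlo finds no stripe phase and places freezing at $r_d\approx7$ [7], about 18 times the TDHF value. For stacks, the full STLS scheme has been applied to two layers [8]. Callegari, Parish and Marchetti [9] treated arbitrary $N_l$ with exchange effects only. They point out that this is questionable for $k_Fd\lesssim1$, where inter-layer binding [10] matters. It has therefore remained unclear which of the multi-layer predictions hold for the actual many-body state.

In this paper we derive two exact results for the multi-layer model of Ref. [2]. The first determines the transverse momenta at which a mode can first become soft. The second gives a sufficient coupling for the softening of the in-phase density mode. We are not aware of earlier results of either kind that retain all correlations.

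The tools are Gaussian domination and chessboard estimates [11–13], together with the ground-state sum-rule method of Ref. [14]. Reflection positivity has been applied to classical dipole gases [15] and to susceptibilities of the Hubbard model [16]. For classical ferromagnets, a scalar analogue of our first result follows from the spectral representation [17]. Here we reflect only the layer index. Since molecules do not tunnel, their statistics and their continuum motion within the layers are then no obstacle.

Section II defines the model. The inequality for the response functions is derived in Sec. III and the instability region in Sec. IV. Section V compares both with TDHF, and Sec. VI discusses their scope. Technical steps are given in the appendices.

## II. The Microscopic Model

We set $\hbar=k_B=1$. There is an even number $N_l$ of layers, with periodic boundary conditions along $z$ and total height $L=N_ld$. Each layer is a square torus of area $A$ holding $nA$ molecules. We write $k_F=\sqrt{4\pi n}$, $T_F=k_F^2/2m$ and $\nu_0=m/2\pi$.

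### A. A single layer

We keep any finite number of subbands. Their wavefunctions are real, have definite parity, and vanish for $|z|>a_\perp$, where $z$ is measured from the center of the layer and $a_\perp<d/2$. This is the independent-layers limit of Ref. [2]. A function of $z$ will stand for its matrix between subbands, and $P$ denotes the reflection $z\to-z$. A strictly two-dimensional layer has one subband and $a_\perp=0$.

The Hamiltonian $h$ of one layer contains the kinetic energy, the subband energies and the full intra-layer interaction. We use only three of its properties:

1. It is real and bounded below, and $e^{-h/T}$ has finite trace.
2. It commutes with $P$ and with in-plane translations.
3. Apart from the in-plane kinetic energy, it commutes with functions of the in-plane positions $\mathbf x_j$.

These hold for the dipolar interaction, which is $D^2/r^3>0$ for $a_\perp=0$ and only logarithmically singular for smooth subband wavefunctions.

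### B. Multi-layer systems

Let $e_\nu$ be the real orthonormal modes $\sqrt{2/A}\cos\mathbf q\cdot\mathbf x$ and $\sqrt{2/A}\sin\mathbf q\cdot\mathbf x$, together with $e_0=A^{-1/2}$. We write $q$ for the wave number of mode $\nu$. For a symmetric matrix $o$ in subband space, define

$$O_{l\nu}[o]=\sum_{j\in\text{layer }l}e_\nu(\mathbf x_j)\,o_j .\tag{2}$$

Two dipoles at vertical distance $\Delta z\neq0$ interact through the in-plane Fourier kernel $-2\pi D^2q\,e^{-q|\Delta z|}$. With $t=e^{-qd}$, the Hamiltonian is therefore $H=\sum_lh_l+W$, where

$$W=-\sum_{\nu\ne0}2\pi D^2q\sum_{l=1}^{N_l}\sum_{r=1}^{N_l-1}t^{\,r}\,O_{l\nu}[e^{qz}]\,O_{l+r,\nu}[e^{-qz}].\tag{3}$$

Layer indices are taken modulo $N_l$. Each pair of layers interacts both ways around the ring, as in Ref. [2]. The sum converges in norm because $2a_\perp<d$.

We work in the Gibbs state at $T>0$. Statements at $T=0$ refer to the limit $T\to0$, in which a response is allowed to be infinite.

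## III. Exact Response Functions and the Location of the Soft Modes

### A. Order parameters

Let $k=k_zd=2\pi j/N_l$, with $j$ an integer, and define

$$O_\nu[o;k]=N_l^{-1/2}\sum_le^{ikl}O_{l\nu}[o].$$

The choice $o=1$ gives the projected density. Off-diagonal matrices give the ripplons. We split $o=o_++o_-$, with $Po_\pm P=\pm o_\pm$.

Let $E_a$ be the eigenvalues of $H$ and $p_a$ their Boltzmann weights. The static response and the fluctuation of an operator $O$ are

$$\chi(O)=\sum_{ab}|O_{ab}|^2\,\frac{p_a-p_b}{E_b-E_a},\qquad \|O\|^2=\sum_{ab}|O_{ab}|^2\,\frac{p_a+p_b}{2}.\tag{4}$$

The quotient means $p_a/T$ when $E_a=E_b$. With this sign convention $\chi\ge0$. If $O$ is Hermitian and $\langle O\rangle=0$, the perturbation $-uO$ changes $T\ln Z$ by $u^2\chi(O)/2$ to second order.

For $\nu\neq0$ we write

$$\chi[o;\mathbf q,k]=\chi(O_\nu[o;k]),\qquad \chi_{\rm dd}=\chi[1],\qquad S(\mathbf q,k)=\|O_\nu[1;k]\|^2/n .$$

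By translation invariance these operators have zero mean, and the cosine and sine modes give the same values.

### B. An exact inequality

We use the abbreviations

$$s=\sin\tfrac k2,\quad c=\cos\tfrac k2,\quad \sigma=\sinh\tfrac{qd}2,\quad\tau=\tanh\tfrac{qd}2,\quad g=2\pi D^2q\,(1-e^{-qL}),$$

and define

$$\gamma=\sqrt{\frac{g}{\tau(s^2+\sigma^2)}}\;\big(s\cosh qz-i\tau c\sinh qz\big),\qquad \varepsilon(q,k)=\frac{g\,s^2}{\tau(s^2+\sigma^2)}.\tag{5}$$

Finally, let $\chi_*[o]=\chi[o_+;\mathbf q,0]+\chi[o_-;\mathbf q,\pi]$.

**Result I.** *For all parameters of the model, all $\mathbf q\ne0$ and $k$, every complex symmetric $o$ and every complex number $\zeta$,*

$$\chi[o;\mathbf q,k]\le\chi_*[o-\zeta\gamma]+|\zeta|^2 .\tag{6}$$

Regard the responses as Hermitian forms in $o$. When they are invertible, minimizing over $\zeta$ gives the equivalent statement

$$\chi(\mathbf q,k)^{-1}\ \ge\ \chi_*^{-1}+\gamma\gamma^\dagger .\tag{7}$$

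Three consequences follow.

(a) Setting $\zeta=0$ gives $\chi(\mathbf q,k)\le\chi_*$. No mode can become soft before both the even modes at $k_z=0$ and the odd modes at $k_z=\pi/d$. In particular,

$$\chi_{\rm dd}(\mathbf q,k)\le\chi_{\rm dd}(\mathbf q,0),\tag{8}$$

and every odd ripplon has its largest response at $k_z=\pi/d$.

(b) Setting $o=\gamma$ and $\zeta=1$ gives, for $0<k<2\pi$,

$$\chi[Y;\mathbf q,k]\le\frac1{\varepsilon(q,k)},\qquad Y=\cosh qz-i\tau\cot\tfrac k2\,\sinh qz .\tag{9}$$

(c) For one subband, $\sinh qz$ has zero matrix element and $\cosh qz$ is a number $F\geq1$. Hence

$$\frac1{\chi_{\rm dd}(\mathbf q,k)}\ge\frac1{\chi_{\rm dd}(\mathbf q,0)}+F^2\varepsilon(q,k).\tag{10}$$

A density wave with $k_z\ne0$ then never becomes soft, however strong the interaction.

### C. Derivation

Fix a mode $\nu\ne0$ and let $X_l=(O_{l\nu}[\cosh qz],\,O_{l\nu}[\sinh qz])$. The part of $W$ belonging to this mode is $\frac12(X,VX)$, where $V$ is a real symmetric kernel coupling distinct layers.

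Appendix A shows that the $2\times2$ Fourier transform $V(k)$ is diagonal at $k=0$ and $k=\pi$. It also shows that, with $V_*={\rm diag}(V_{11}(0),V_{22}(\pi))$,

$$V(k)-V_*=vv^\dagger,\qquad v=\sqrt{\frac g{\tau(s^2+\sigma^2)}}\begin{pmatrix}s\\-i\tau c\end{pmatrix}.\tag{11}$$

For a two-component vector $y$, put $\iota(y)=y_1\cosh qz+y_2\sinh qz$. Then $\gamma=\iota(v)$.

Give each layer a label $\xi_l=(y_l,f_l)$, where $y_l\in\mathbb R^2$ and $f_l$ is a real symmetric matrix. Replace $X_l$ by $X_l+y_l$ in $W$, and subtract $\sum_lO_{l\nu}[f_l]$. The resulting Hamiltonian is

$$H(\xi)=H-\sum_lO_{l\nu}[o_l]+\tfrac12(y,Vy),\qquad o_l=f_l-\iota\big((Vy)_l\big).\tag{12}$$

The reflected label is $\bar\xi=((y_1,-y_2),PfP)$. Appendix B proves the chessboard estimate

$$\ln Z(\xi_1,\dots,\xi_{N_l})\le\frac1{N_l}\sum_l\ln Z(\xi_l,\bar\xi_l,\xi_l,\bar\xi_l,\dots).\tag{13}$$

In the $l$th configuration on the right, the even components of the label are uniform and the odd components alternate. The kernel $V$ therefore acts as $V_*$. The source has a uniform even part and a staggered odd part, which are the two parts of

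$$o_l^*=f_l-\iota(V_*y_l)=o_l+\iota\big(((V-V_*)y)_l\big).$$

They do not mix at second order, because they carry different $k$.

Both sides of Eq. (13) agree at $\xi=0$, and neither has a linear term. Comparing the quadratic terms gives

$$\chi\Big(\sum_lO_{l\nu}[o_l]\Big)\le\sum_l\chi_*[o_l^*]+\big(y,(V-V_*)y\big).\tag{14}$$

Here $o_l$ and $y_l$ are arbitrary and independent, since $f_l$ is free.

Equation (14) extends to complex sequences by adding the inequalities for their real and imaginary parts. Take $o_l=N_l^{-1/2}e^{ikl}o$ and $y_l=N_l^{-1/2}e^{ikl}\hat y$, with $v^\dagger\hat y=-\zeta$. By Eq. (11), the last term is $|\zeta|^2$, and $o_l^*=N_l^{-1/2}e^{ikl}(o-\zeta\gamma)$. This proves Eq. (6).

## IV. The Instability Region of Multi-layer Systems

Result I limits the density fluctuations at $k\ne0$, more strongly as $D$ increases. Discrete particles, however, must have some minimum of fluctuations. Beyond a certain coupling this weight has to collect near $k=0$.

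### A. The criterion

Choose an integer $J\ge0$ with $2J+1<N_l$, and put $M=N_l/(2J+1)$. Define

$$\kappa=\frac{32768}{14175\pi}\approx0.736,\qquad\lambda_c=\Big(\frac{3\kappa}2\Big)^2\approx1.218,$$

$$\Theta=\sinh(2k_Fd),\qquad\tilde\lambda=\frac{\lambda}{1+2/(\sqrt3\,k_FL)},$$

$$\Gamma=\frac23\left[1-\frac{\sqrt{\lambda_c}+\frac\Theta\pi\ln\frac{4M}\pi}{\sqrt{\tilde\lambda}}\right]-\frac T{2\tilde\lambda T_F}\Big(1+\frac{2M\Theta^2}{3\pi^2}\Big)-2\eta .\tag{15}$$

For one subband $\eta=0$. For several subbands,

$$\eta=\cosh(4k_Fa_\perp)-1+\tfrac4\pi Mk_Fd\,\sinh(4k_Fa_\perp).$$

An overbar will denote the average over $0<q\le4k_F$ with the weight introduced in Sec. IV B.

**Result II.** *Suppose $\Gamma>0$, and let $x=\max_{0<q\le4k_F}\chi_{\rm dd}(\mathbf q,0)/\nu_0$. Up to terms that vanish as $A\to\infty$, uniformly as $T\to0$,*

$$\frac1{N_l}\sum_{|j|\le J}\overline{S(\mathbf q,2\pi j/N_l)}\ge\Gamma,\qquad\kappa\sqrt{2x}+\frac T{T_F}\,x\ge M\Gamma .\tag{16}$$

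*At $T=0$, in particular, $x\ge M^2\Gamma^2/2\kappa^2$.*

### B. Derivation

*The sum rule.* Let $u(\mathbf p)=\max(0,1-p^2/4k_F^2)$ and $\hat w=(u*u)/(u*u)(0)$. Then $0\le\hat w\le1$, and $\hat w$ vanishes for $q>4k_F$.

The inverse Fourier transform of $\hat w$ is proportional to the square of a real function. By Poisson summation, it follows that

$$w(\mathbf x-\mathbf x')=\sum_\nu\hat w(q)\,e_\nu(\mathbf x)e_\nu(\mathbf x')\geq 0 .$$

Let $\Omega=\sum_\nu\hat w(q)$. The overbar is the sum over $\nu\ne0$ with weights $\hat w/\Omega$.

For the molecules of any one layer, keeping only the terms $i=j$ gives

$$Q\equiv\Big\langle\sum_{i,j}w(\mathbf x_i-\mathbf x_j)\Big\rangle\ge nA\,w(0)=n\Omega .\tag{17}$$

On the other hand, separating $\nu=0$ and using Parseval's identity in the layer index gives

$$Q=n^2A+\frac{n\Omega}{N_l}\sum_k\overline{S(\mathbf q,k)} .\tag{18}$$

Appendix C shows that, as $A\to\infty$,

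$$\frac{nA}\Omega\to\frac13,\qquad\overline q\to2\kappa k_F,\qquad\overline{q^2}\to\frac83k_F^2,\qquad\lim\overline{q^{-1}}\le\frac2{\sqrt3\,k_F}.\tag{19}$$

*From response to fluctuations.* Let $\rho=O_\nu[1;k]$. Property 3 and Eq. (3) imply the f-sum rule

$$\sum_{ab}|\rho_{ab}|^2(p_a-p_b)(E_b-E_a)=\frac{nq^2}m .$$

We claim that, for any decomposition $\rho=R+\delta$,

$$\|\rho\|^2\le\frac q2\sqrt{\frac{n\,\chi(R)}m}+T\chi(R)+2\|\rho\|\|\delta\| .\tag{20}$$

To see this, write $\frac12(p_a+p_b)=\frac12|p_a-p_b|+\min(p_a,p_b)$. This splits $\|\cdot\|^2$ into $\|\cdot\|_1^2+\|\cdot\|_2^2$.

For the first part, $\|\rho\|_1^2={\rm Re}(\rho,R)_1+{\rm Re}(\rho,\delta)_1$. The Schwarz inequality and the f-sum rule bound $|(\rho,R)_1|$ by the first term of Eq. (20).

For the second part, $\|\rho\|_2^2\le\|R\|_2^2+2\|\rho\|_2\|\delta\|_2$. Moreover $\|R\|_2^2\le T\chi(R)$, because $\min(p_a,p_b)\le T(p_a-p_b)/(E_b-E_a)$. Adding the two parts proves Eq. (20).

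*The modes with $J<j<N_l-J$.* We denote sums over these modes by a prime. For one subband take $R=\rho$ and $\delta=0$. For several subbands take $R=O_\nu[Y;k]$. In both cases $\chi(R)\le1/\varepsilon$, by Eq. (10) or Eq. (9).

Since $q/\tau\ge2/d$ and $(1-e^{-qL})^{-1}\le1+1/qL$, we have

$$\frac1\varepsilon\le\frac m{4\pi\lambda}\Big(1+\frac1{qL}\Big)\Big(1+\frac{\sigma^2}{s^2}\Big).\tag{21}$$

The functions $1/s$ and $1/s^2$ are convex in $k$. Each term of the following sums is therefore at most the average over its cell, so that

$$\frac1{N_l}{\sum_k}'\frac1s\le\frac2\pi\ln\cot\frac\pi{4M}\le\frac2\pi\ln\frac{4M}\pi,\qquad\frac1{N_l}{\sum_k}'\frac1{s^2}\le\frac2\pi\cot\frac\pi{2M}\le\frac{4M}{\pi^2}.\tag{22}$$

Convexity also gives $\sigma\le q\Theta/4k_F$ for $q\le4k_F$.

The factor $1+1/qL$ decreases with $q$, while the other factors increase. Chebyshev's inequality for oppositely ordered functions, together with Jensen's inequality for the square root, lets us replace it by its average. By Eq. (19), this amounts to replacing $\lambda$ by $\tilde\lambda$.

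Using $\sqrt{1+\sigma^2/s^2}\le1+\sigma/s$, we obtain for $A\to\infty$

$$\frac1{N_l}{\sum_k}'\;\overline{\left(\frac q{2\sqrt{nm\varepsilon}}+\frac T{n\varepsilon}\right)}\le I,$$

$$I=\frac{\kappa+\frac{2\Theta}{3\pi}\ln\frac{4M}\pi}{\sqrt{\tilde\lambda}}+\frac T{2\tilde\lambda T_F}\Big(1+\frac{2M\Theta^2}{3\pi^2}\Big).\tag{23}$$

*The subband correction.* Let $o$ be real and symmetric, with operator norm $|o|$. Since $w\ge0$,

$$\frac1{N_l}\sum_{\nu,k}\hat w\,\|O_\nu[o;k]\|^2=\Big\langle\sum_{i,j}w(\mathbf x_i-\mathbf x_j)\,o_io_j\Big\rangle\le|o|^2Q .\tag{24}$$

Expand $1-Y$ in powers of $z$. The matrix of $z^r$ has norm at most $a_\perp^r$. For the primed modes with $q\le4k_F$, we have $\tau|\cot\frac k2|\le4Mk_Fd/\pi$. Equation (24) and the triangle inequality then give

$$\frac1{N_l}\sum_{\nu\ne0}{\sum_k}'\hat w\,\|\delta\|^2\le\eta^2Q.$$

By the Schwarz inequality, the last term of Eq. (20) contributes at most $2\eta Q$ to Eq. (18).

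*Conclusion.* Equations (18), (20) and (23) yield

$$\frac1{N_l}\sum_{|j|\le J}\overline S\ \ge\ (1-2\eta)\frac Q{n\Omega}-\frac13-I\ \ge\ \frac23-2\eta-I=\Gamma .$$

The second step uses Eq. (17) and $2\eta<1$, which follows from $\Gamma>0$. This is the first inequality of Eq. (16).

For the modes $|j|\le J$, use Eq. (20) with $\delta=0$. Equation (8) gives $\chi(\rho)\le\nu_0x$. Hence $\overline S\le\kappa\sqrt{2x}+Tx/T_F$ for each of these modes. Their number is $N_l/M$, and the second inequality follows.

### C. Finite stacks

Take $J=0$, one subband and $T=0$. The condition $\Gamma>0$ becomes

$$r_d>\Big(\sqrt n\,d+\frac1{\sqrt{3\pi}\,N_l}\Big)\left[\sqrt{\lambda_c}+\frac{\sinh2k_Fd}\pi\ln\frac{4N_l}\pi\right]^2 .\tag{25}$$

In this region,

$$\overline{S(\mathbf q,0)}\ge\Gamma N_l,\qquad\max_{\mathbf q}\chi_{\rm dd}(\mathbf q,0)\ge0.92\,\Gamma^2N_l^2\,\nu_0 .\tag{26}$$

The quantity $S(\mathbf q,0)/N_l$ is the density correlation averaged over all pairs of layers. Equation (26) therefore says that density fluctuations are locked across the whole stack. For independent ideal layers, by contrast, $S\le1$ and $\chi_{\rm dd}\le\nu_0$.

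For $k_Fd\ln N_l\to0$, Eq. (25) reduces, with rounded constants, to

$$r_d>1.22\sqrt n\,d+0.40/N_l.\tag{27}$$

With 50 layers, Eq. (25) holds for $r_d>0.07$, $0.25$ and $1.05$ at $k_Fd=0.1$, $0.25$ and $0.5$, respectively. All three values lie far below the single-layer freezing point. Additional subbands do not change Eq. (27) provided $N_lk_F^2d\,a_\perp\to0$, since then $\eta\to0$.

### D. The infinite stack

Again take one subband and $T=0$, and let $N_l\to\infty$ after $A\to\infty$. Then $\tilde\lambda\to\lambda$, and $M$ can approach any number greater than one.

Suppose $\sqrt\lambda-\sqrt{\lambda_c}\ge0.4\,\Theta$. We may then choose

$$\ln\frac{4M}\pi=\frac{\pi(\sqrt\lambda-\sqrt{\lambda_c})}\Theta-1,$$

which gives $\Gamma=2\Theta/(3\pi\sqrt\lambda)$. Since $72e^2\kappa^2<290$, Result II implies

$$\liminf\,\max_{\mathbf q}\frac{\chi_{\rm dd}(\mathbf q,0)}{\nu_0}\ \ge\ \frac{\sinh^22k_Fd}{290\,\lambda}\,\exp\left[\frac{2\pi(\sqrt\lambda-\sqrt{\lambda_c})}{\sinh2k_Fd}\right].\tag{28}$$

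At any fixed $\lambda>\lambda_c$, the exact response thus grows at least exponentially in $1/k_Fd$ as the density is lowered.

## V. Comparison with the TDHF and RPA Approximations

In TDHF the irreducible polarization belongs to a single layer, conserves parity and is independent of $k$ [2]. The inverse response is its inverse plus the direct interaction. Subtracting the expressions for $\chi(\mathbf q,k)^{-1}$ and $\chi_*^{-1}$, and using Eq. (11), gives

$$\chi(\mathbf q,k)^{-1}=\chi_*^{-1}+\gamma\gamma^\dagger\qquad\text{(TDHF)}.\tag{29}$$

The same holds in the RPA and in any scheme that corrects only the intra-layer vertex. These approximations saturate Eq. (7). Relative to the softest modes, inter-layer correlations can only make the remaining modes stiffer than TDHF predicts.

We next compare thresholds. For $L^{-1}\ll k_F\ll d^{-1}$ at fixed $\lambda$, the coupling $r_d$ is small and exchange corrections are negligible. The in-phase interaction is $-4\pi D^2/d$ [2], so the TDHF response diverges at $\lambda=1/2$.

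Result II shows that the exact response diverges for every $\lambda>\lambda_c$ in the limit

$$N_l\to\infty,\qquad k_FL\to\infty,\qquad k_Fd\ln N_l\to0 .$$

In this limit, correlations cannot raise the threshold by more than the factor $2\lambda_c\approx2.44$.

For $k_FL\ll1$, Refs. [2,4] predict a threshold proportional to $1/N_l$. The second term of Eq. (27) establishes this scaling as an exact upper bound.

## VI. Discussion and Conclusions

We have shown that two conclusions of the mean-field theory of dipolar stacks survive all exchange and correlation effects. The softest mode is always an even mode at $k_z=0$ or an odd mode at $k_z=\pi/d$. Inter-layer attraction also softens the in-phase density mode at couplings far below those needed in one layer. The second result is strongest for $k_Fd\lesssim1$, where the earlier treatments lose control. Both results hold at finite temperature and with several subbands.

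The results have the following limits.

- **Nature of the phase.** As in Ref. [2], we diagnose an instability by the growth of a static response. A fluid of chains [10], of mass $N_lm$, also has a response of order $N_l^2$. Our bounds do not distinguish it from a crystal or a phase-separated state. They prove a divergence only in limits such as the one in Sec. V.
- **Sharpness.** The condition $\Gamma>0$ is sufficient and need not be necessary. Inter-layer bound states should lower the true onset at very low density.
- **Large spacings.** Result I holds at the spacings $\sqrt n\,d\ge1.25$ studied numerically in Ref. [2], but Result II is not useful there.
- **Density wave versus ripplon.** Result I reduces their competition to two sectors. It does not decide between them.
- **Geometry.** The proof uses an even, periodic stack of perpendicular dipoles without tunneling. It says nothing about the single-layer threshold.

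Equations (10) and (16) involve only the static response and the structure factor. They can be used as tests of approximate many-body theories and of Monte Carlo calculations for stacks.

## Appendix A: The inter-layer interaction in the transverse momentum basis

Let $G(k)=te^{ik}/(1-te^{ik})$. For an allowed value of $k$,

$$\sum_{r=1}^{N_l-1}t^re^{ikr}=(1-t^{N_l})G(k)-t^{N_l}.$$

Replace $X_l$ in Eq. (3) by a numerical sequence with Fourier components $(\alpha,\beta)$, and use $e^{\pm qz}=\cosh qz\pm\sinh qz$. The Hermitian form of $V(k)$ is then

$$-2g\big[(|\alpha|^2-|\beta|^2)\,{\rm Re}\,G+2\,{\rm Im}(\bar\alpha\beta)\,{\rm Im}\,G\big]+4\pi D^2q\,t^{N_l}(|\alpha|^2-|\beta|^2).$$

It is diagonal at $k=0$ and $k=\pi$, where $G$ is real. The last term does not depend on $k$ and cancels in $V(k)-V_*$.

Using $|1-te^{ik}|^2=4t(s^2+\sigma^2)$, one finds

$$G(0)-{\rm Re}\,G=\frac{s^2}{2\tau(s^2+\sigma^2)},\quad{\rm Re}\,G-G(\pi)=\frac{\tau c^2}{2(s^2+\sigma^2)},\quad{\rm Im}\,G=\frac{sc}{2(s^2+\sigma^2)} .$$

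The form of $V(k)-V_*$ is therefore

$$\frac{g\left[s^2|\alpha|^2+\tau^2c^2|\beta|^2-2\tau sc\,{\rm Im}(\bar\alpha\beta)\right]}{\tau(s^2+\sigma^2)}=\frac{g\,|s\alpha+i\tau c\beta|^2}{\tau(s^2+\sigma^2)},$$

which is Eq. (11).

## Appendix B: The chessboard estimate

We adapt the arguments of Refs. [12,13]. Particle numbers are fixed in each layer, so the Hilbert space is the tensor product of the layer spaces. Cut the ring into the halves $l\le N_l/2$ and $l>N_l/2$. Identify the second half with the first through $l\to N_l+1-l$, followed by $P$ in every layer.

Let $U^\pm_{l\nu}$ denote $O_{l\nu}[e^{\pm qz}]$, including its shift $y_{l,1}\pm y_{l,2}$ in the selected mode. The factor $t^r$ in Eq. (3) factorizes across either cut. Hence

$$H(\xi)=H_1\otimes1+1\otimes H_2-\sum_{\nu,\pm}B_{\nu\pm}\otimes B'_{\nu\pm},$$

where $H_1$ contains all terms within the first half, and

$$B_{\nu+}=\sqrt{2\pi D^2q}\sum_{l\le N_l/2}t^{(N_l+1)/2-l}\,U^+_{l\nu},\qquad B_{\nu-}=\sqrt{2\pi D^2q}\sum_{l\le N_l/2}t^{\,l-1/2}\,U^-_{l\nu}.$$

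The operators $H_2$ and $B'$ are given by the same expressions as $H_1$ and $B$, with $\xi_l$ replaced by $\bar\xi_{N_l+1-l}$. All these operators are real. The squared operator norms of $B$ and $B'$ are summable, because $a_\perp<d/2$.

Expand $Z(\xi)$ in the coupling between the halves. The Dyson series converges absolutely. Each term is an integral, with positive measure, of a product of two real numbers. The first is

$${\rm Tr}\big(e^{-\theta_0H_1}B_{i_1}e^{-\theta_1H_1}\cdots B_{i_r}e^{-\theta_rH_1}\big),\qquad\theta_i\geq0,\quad\textstyle\sum_i\theta_i=1/T,$$

and the second is the same trace with $H_2$ and $B'$. The Schwarz inequality, applied to the whole sum and integral, gives

$$Z(\xi)^2\le Z(\xi^{(1)})\,Z(\xi^{(2)}).\tag{B1}$$

Here $\xi^{(1)}$ and $\xi^{(2)}$ each consist of one half of $\xi$ together with its reflection. By cyclic symmetry, Eq. (B1) holds for every pair of opposite cuts.

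Now replace $\xi_l$ by $\bar\xi_l$ on the even layers. Every reflection exchanges even and odd layers, so it acts on the new labels by simple mirroring. Constant sequences of new labels are the alternating configurations of Eq. (13). Let $z(\xi_l)$ denote their partition functions, and note that $z(\bar\xi)=z(\xi)$.

The ratio $\mathcal R=Z(\xi)/\prod_lz(\xi_l)^{1/N_l}$ also satisfies Eq. (B1). Maximize it over the finitely many sequences formed from the given labels. Both reflections of a maximizer must be maximizers.

Choose a maximizer with the longest run of equal labels, and reflect at the end of that run. This doubles the run or makes the sequence constant. A constant sequence is therefore a maximizer, and for it $\mathcal R=1$. This proves Eq. (13).

## Appendix C: Moments of the weight function

As $A\to\infty$, the sums over $\nu$ become integrals. With $K=2k_F$, we have $\int u=\pi K^2/2$ and $\int u^2=\pi K^2/3$. Hence $\int\hat w\,d^2q=3\pi k_F^2$, and $nA/\Omega\to1/3$.

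The normalized weight is the distribution of $\mathbf p-\mathbf p'$, where the two vectors are independent with density proportional to $u$. Each has mean square $K^2/3$, so $\overline{q^2}=8k_F^2/3$.

The normalized weight is at most $1/(3\pi k_F^2)$. The average of $1/q$ is therefore at most its value for a uniform disk of radius $\sqrt3k_F$, namely $2/(\sqrt3k_F)$.

Finally, the characteristic function of $\mathbf p/K$ is $8J_2(y)/y^2$. The identity $q=\int_0^\infty[1-J_0(qy)]\,y^{-2}dy$ gives

$$\frac{\overline q}K=\int_0^\infty\Big[1-\frac{64J_2(y)^2}{y^4}\Big]\frac{dy}{y^2}.$$

In this paragraph $\Gamma(\cdot)$ is Euler's function. For $0<b<5$, the Weber-Schafheitlin formula [18] reads

$$\int_0^\infty\frac{J_2(y)^2}{y^b}\,dy=\frac{\Gamma(b)\,\Gamma(\frac{5-b}2)}{2^b\,\Gamma(\frac{1+b}2)^2\,\Gamma(\frac{5+b}2)} .$$

Its analytic continuation to $5<b<7$ equals the integral with the leading small-$y$ term $y^4/64$ subtracted from $J_2^2$. Setting $b=6$ gives

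$$\frac{\overline q}K=-\frac{120\,\Gamma(-\frac12)}{\Gamma(\frac72)^2\,\Gamma(\frac{11}2)}=\frac{32768}{14175\pi}=\kappa .$$
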